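\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Extension Problem for Homogeneous and Isotropic Tensor-Valued Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Krein's extension problem in a ball for an arbitrary compact group of symmetries acting both on the space and on the values of a random field. In particular, Rudin's theorem on the extension of isotropic correlation functions holds exactly for direct sums of differential forms: it is true for the velocity of a fluid and false for stress and stiffness. The general answer is given in terms of the extreme points of a finite-dimensional convex compact set.
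\end{abstract}

\section{Introduction}

The random fields of continuum physics are observed in bounded regions. Velocities are recorded in the test section of a wind tunnel, and stresses in a specimen of finite size. Homogeneity and isotropy can be checked only inside the region, whereas spectral theory assumes that they hold in the whole space.

To see what is at stake, let $u$ be a centred, mean-square continuous random field in the open ball $B_\rho\subset\mathbb{R}^d$ of radius $\rho$, with values in a finite-dimensional space $V$. Suppose that $\mathsf{E}[u(x)u(y)^*]=R(x-y)$. The correlation tensor $R$ is defined in $B_{2\rho}$, and apart from continuity the only restriction on it is
\begin{equation}\label{eq:local}
\sum_{i,j}v_i^*R(x_i-x_j)v_j\geqslant 0,\qquad x_i\in B_\rho,\quad v_i\in V.
\end{equation}
For a homogeneous field in the whole space, the Bochner--Cram\'er theorem gives
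\begin{equation}\label{eq:global}
R(\xi)=\int_{\mathbb{R}^d}\ee^{\ii(p,\xi)}\dd\Phi(p),
\end{equation}
where $\Phi$ is a finite measure with nonnegative-definite values. The \emph{extension problem} asks whether (\ref{eq:local}) implies (\ref{eq:global}), that is, whether a field which is homogeneous in a ball has a spectrum.

Krein \cite{Krein} proved that the answer is positive for scalar fields on an interval. Calder\'on and Pepinsky \cite{Calderon} on the lattice, and Rudin \cite{Rudin63} in $\mathbb{R}^d$, showed that it is negative for cubes when $d\geqslant 2$. The reason is the existence, discovered by Hilbert, of nonnegative polynomials that are not sums of squares.

Rudin \cite{Rudin70} then found that isotropy restores the positive answer. A continuous scalar function that depends only on $|\xi|$ and satisfies (\ref{eq:local}) has the form
\begin{equation}\label{eq:Rudin}
R(\xi)=\int_0^\infty\int_{S^{d-1}}\ee^{\ii\lambda(\omega,\xi)}\dd\omega\dd\Phi(\lambda),\qquad|\xi|<2\rho.
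\end{equation}
Gneiting and Sasv\'ari \cite{Gneiting} discussed this theorem in geostatistics. Ehm, Gneiting and Richards \cite{Ehm} studied the factorisation on which its proof rests. It has been carried over to product spaces \cite{Porcu} and to matrices with radial entries \cite{PorcuMatrix}. In these works rotations do not act on the values of the field, so that velocity and stress are excluded. We know of no earlier solution for such fields.

For fields given in the whole space, the action on the values is well understood. Yaglom \cite{Yaglom} found the spectral expansion of an isotropic vector field. Malyarenko and Ostoja-Starzewski \cite{MOS} treated symmetric tensors by the following method. The spectral density is determined by its values on one ray. These values commute with the stationary subgroup of the ray and, once normalised, lie in a finite-dimensional convex compact set. The extreme points of that set produce the expansion.

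We use their method to solve the extension problem for every closed subgroup of $O(d)$ and every finite-dimensional unitary representation. Each extreme point, carried around the sphere by the group, must be a sum of squares of linear forms. The two extreme points for the velocity pass this test. One of the extreme points found in \cite{MOS} for the stress does not.

Section~\ref{sec:2} contains the definitions and the three theorems. They are proved in Section~\ref{sec:3}, and particular cases are discussed in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

Let $d\geqslant 2$, let $G$ be a closed subgroup of $O(d)$, and let $U$ be a unitary representation of $G$ in a finite-dimensional complex space $V\neq\{0\}$. A function $A$ with values in $\End V$ is called \emph{equivariant} if
\[
A(gx)=U(g)A(x)U(g)^*,\qquad g\in G.
\]

\begin{definition}
A \emph{local correlation tensor} for $B_\rho$ is a continuous equivariant function $R\colon B_{2\rho}\to\End V$ satisfying (\ref{eq:local}). The pair $(G,U)$ has the \emph{extension property} if every local correlation tensor has the form (\ref{eq:global}) on its domain.
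\end{definition}

By dilation, the radius plays no role. Every local correlation tensor belongs to a centred Gaussian field in the ball. If an extension (\ref{eq:global}) exists, averaging over $G$ makes it equivariant.

For an orthogonal representation in a real space, we complexify the space and admit only real tensors $R$ in the definition. The complex conjugate of a correlation tensor is again a correlation tensor. Hence an extension of a real $R$ may be replaced by its real part.

A polynomial $F\colon\mathbb{R}^d\to\End V$ is \emph{nonnegative} if its values are nonnegative-definite. It is a \emph{sum of squares} if $F(p)=P(p)P(p)^*$ for a rectangular polynomial matrix $P$.

Suppose that $G$ is transitive on the unit sphere $S^{d-1}$. Fix a unit vector $e$, and let $H$ be its stationary subgroup. Let $\mathcal{A}$ be the $*$-algebra of all operators in $V$ that commute with $U(H)$. The equivariant functions on the sphere are exactly the functions
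\[
T^\sharp(ge)=U(g)TU(g)^*,\qquad T\in\mathcal{A}.
\]
The formula $\sigma T=T^\sharp(-e)$ defines a $*$-automorphism of $\mathcal{A}$. We have $(\sigma T)^\sharp(\omega)=T^\sharp(-\omega)$, so $\sigma^2$ is the identity. Call $T$ \emph{even} if $\sigma T=T$, and \emph{odd} if $\sigma T=-T$. Put
\[
\mathcal{C}=\{\,T\in\mathcal{A}\colon\sigma T=T,\ T\geqslant 0,\ \tr T=1\,\}.
\]
This is the complex form of the convex compact set of \cite{MOS}, where $U(-I)=\pm I$ and all elements are even. Its extreme points are the minimal even orthogonal projections, divided by their traces.

We can now state the results.

\begin{theorem}\label{th:1}
For every pair $(G,U)$, the following statements are equivalent.
\begin{itemize}
\item[\textup{(a)}] The pair has the extension property.
\item[\textup{(b)}] Every equivariant function of the form \textup{(\ref{eq:global})} that vanishes for $|\xi|\geqslant 2r$ can be written as
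\[
R(\xi)=\int K(x+\xi)K(x)^*\dd x,
\]
where $K$ is a square-integrable rectangular matrix function that vanishes for $|x|>r$.
\item[\textup{(c)}] Every nonnegative equivariant polynomial is a sum of squares.
\item[\textup{(d)}] The group $G$ is transitive on $S^{d-1}$, and
\begin{itemize}
\item[\textup{(d1)}] for every extreme point $T$ of $\mathcal{C}$ there is a matrix $L$ of linear forms with $T^\sharp(\omega)=L(\omega)L(\omega)^*$;
\item[\textup{(d2)}] for every odd $T\in\mathcal{A}$, the function $T^\sharp$ is linear in $\omega$.
\end{itemize}
\end{itemize}
\end{theorem}

Statement (b) says that a Gaussian field with correlation range $2r$ is, in law, a moving average of white noise over balls of radius $r$. Statement (d) is a finite-dimensional condition, which we make explicit for the groups of physical interest.

\begin{theorem}\label{th:2}
Let $U$ be an orthogonal representation in a real space $V$. Let $G=O(d)$, or let $G=SO(d)$ with $d$ odd. Then the extension property holds if and only if $V$ is a direct sum of exterior powers $\wedge^q(\mathbb{R}^d)$, $0\leqslant q\leqslant d$, with arbitrary multiplicities. If instead $G$ is not transitive on $S^{d-1}$, the extension property never holds.
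\end{theorem}

For $d=3$ the only transitive groups are $SO(3)$ and $O(3)$. Thus the extension property holds exactly when $G$ contains all rotations and the field consists of scalars, pseudoscalars, vectors and pseudovectors.

When the property fails, neither smoothness nor a smaller ball helps.

\begin{theorem}\label{th:3}
If the extension property fails in Theorem~\textup{\ref{th:1}} or~\textup{\ref{th:2}}, then every ball carries an infinitely differentiable local correlation tensor that has the form \textup{(\ref{eq:global})} in no neighbourhood of the origin. In the case of Theorem~\textup{\ref{th:2}} it can be chosen real.

Let $V=\mathsf{S}^2(\mathbb{R}^3)$ be the space of symmetric rank $2$ tensors, with $|\tau|^2=\sum_{i,j}\tau_{ij}^2$, and put $b=\operatorname{curl}\operatorname{div}\tau$. Every centred homogeneous field $\tau$ in $\mathbb{R}^3$ with a smooth correlation tensor satisfies
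\begin{equation}\label{eq:stress}
2\bigl(\mathsf{E}|b|^2\bigr)^3\leqslant\mathsf{E}|\tau|^2\,\bigl(\mathsf{E}|\nabla b|^2\bigr)^2.
\end{equation}
In every ball there is a centred, homogeneous and $O(3)$-isotropic Gaussian field with a smooth correlation tensor that violates \textup{(\ref{eq:stress})}.
\end{theorem}

\section{Proofs}\label{sec:3}

We begin with three arguments that serve all the theorems. The letters $c$ and $C$ denote positive constants.

Put $\hat{\varphi}(p)=\int\ee^{-\ii(p,x)}\varphi(x)\dd x$ and
\[
\langle R,\varphi\rangle=\int\tr[R(-\xi)\varphi(\xi)]\dd\xi.
\]
Let $\chi$ be a square-integrable $V$-valued function with compact support in $B_\rho$, and let $\varphi(\xi)=\int\chi(x+\xi)\chi(x)^*\dd x$. Then $\hat{\varphi}=\hat{\chi}\hat{\chi}^*$ and
\begin{equation}\label{eq:form}
\langle R,\varphi\rangle=\iint\chi(x)^*R(x-y)\chi(y)\dd x\dd y.
\end{equation}
For continuous $R$, condition (\ref{eq:local}) is equivalent to the nonnegativity of (\ref{eq:form}) for all such $\chi$, or for all smooth ones.

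\medskip\noindent\emph{Statement \textup{(b)} implies \textup{(a)}.}
This is the duality argument of Rudin \cite{Rudin63,Rudin70}. Let $R$ be a local correlation tensor for $B_\rho$. Let $X$ be the real space of Hermitian-valued functions $\kappa I+\hat{\varphi}$, where $\kappa\in\mathbb{R}$ and $\varphi$ is smooth with compact support in $B_{2\rho}$. Define a real linear functional on $X$ by
\[
\ell(\kappa I+\hat{\varphi})=\kappa\tr R(0)+\langle R,\varphi\rangle.
\]
We claim that $\ell(F)\geqslant 0$ when $F\in X$ is nonnegative. Averaging over $G$ does not change $\ell(F)$, so we may assume that $F$ is equivariant. Let $\psi$ be a smooth radial probability density with small support. Then $\hat{\psi}^2F$ is the Fourier transform of an equivariant function of the form (\ref{eq:global}) that vanishes for $|\xi|\geqslant 2r$, with some $r<\rho$. By (b), and by (\ref{eq:form}) applied to the columns of $K$, we have $\ell(\hat{\psi}^2F)\geqslant 0$. Shrinking the support of $\psi$ proves the claim.

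Regard $X$ as a subspace of the continuous Hermitian-valued functions on $\mathbb{R}^d\cup\{\infty\}$. It contains the constant $I$, an interior point of the positive cone. By the M.~Riesz extension theorem, $\ell$ extends to a positive functional. This functional is given by a finite measure $\Phi$ with nonnegative-definite values. Since $\hat{\varphi}(\infty)=0$, we obtain
\[
\langle R,\varphi\rangle=\int_{\mathbb{R}^d}\tr[\hat{\varphi}\dd\Phi].
\]
By complex linearity this holds for all test functions $\varphi$ in $B_{2\rho}$, which is (\ref{eq:global}).

\medskip\noindent\emph{Statement \textup{(a)} implies \textup{(c)}.}
Let $F$ be a nonnegative equivariant polynomial of degree at most $2m$ that is not a sum of squares. We construct a smooth local correlation tensor $R$ with
\begin{equation}\label{eq:witness}
\tr[F(-\ii\partial)R](0)<0.
\end{equation}

The first step is the separation argument known from the moment problem \cite{Berg,Schmuedgen}. If $PP^*$ has degree at most $2m$, then $P$ has degree at most $m$. These sums of squares form a closed convex cone. Indeed, it is the image of the cone of nonnegative-definite Gram matrices under a linear map whose kernel meets that cone only at zero. Hence there are Hermitian operators $M_\alpha$, $|\alpha|\leqslant 2m$, such that the functional
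\[
\Lambda\Bigl(\sum_\alpha A_\alpha p^\alpha\Bigr)=\sum_\alpha\tr[M_\alpha A_\alpha]
\]
is nonnegative on sums of squares and $\Lambda(F)<0$. Add to $\Lambda$ a small multiple of the functional $A\mapsto\int\tr A(p)\,\ee^{-|p|^2}\dd p$. We may then assume that
\begin{equation}\label{eq:strict}
\Lambda(yy^*)\geqslant c\|y\|^2
\end{equation}
for all $V$-valued polynomials $y$ of degree at most $m$, where $\|y\|$ is the Euclidean norm of the coefficients.

Put $s=m+(d+1)/2$ and
\[
R_0(\xi)=\sum_{|\alpha|\leqslant 2m}\frac{(\ii\xi)^\alpha}{\alpha!}M_\alpha
+\varepsilon I\int\frac{\ee^{\ii(p,\xi)}}{(1+|p|^2)^s}\dd p.
\]
This function is $2m$ times continuously differentiable. Fix $\varepsilon>0$ so small that $R_0$ satisfies (\ref{eq:witness}).

Let $\chi$ be smooth with support in $B_\rho$, $\rho\leqslant 1$, and write
\[
\|\chi\|_{-s}^2=\int|\hat{\chi}(p)|^2(1+|p|^2)^{-s}\dd p.
\]
Let $\chi_\alpha$ be the Taylor coefficients of $\hat{\chi}$ at the origin, and let $y$ be its Taylor polynomial of degree $m$. For $R_0$, the form (\ref{eq:form}) equals
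\begin{equation}\label{eq:R0}
\sum_{|\alpha|+|\beta|\leqslant 2m}\tr[M_{\alpha+\beta}\chi_\alpha\chi_\beta^*]+\varepsilon\|\chi\|_{-s}^2.
\end{equation}
The terms with $|\alpha|,|\beta|\leqslant m$ add up to $\Lambda(yy^*)$. In each remaining term, exactly one of $|\alpha|$ and $|\beta|$ exceeds $m$. By (\ref{eq:strict}), the sum in (\ref{eq:R0}) is therefore at least
\[
-C\sum_{m<|\alpha|\leqslant 2m}|\chi_\alpha|^2.
\]
Let $\eta$ be a smooth function with compact support, equal to $1$ on $B_1$. For $m<|\alpha|\leqslant 2m$, duality of Sobolev spaces and scaling give
\[
|\chi_\alpha|\leqslant C\|\chi\|_{-s}\,\|x^\alpha\eta(x/\rho)\|_{H^s}
\leqslant C\rho^{|\alpha|+d/2-s}\|\chi\|_{-s}\leqslant C\rho^{1/2}\|\chi\|_{-s}.
\]
Thus (\ref{eq:R0}) is at least $(\varepsilon-C\rho)\|\chi\|_{-s}^2$, and $R_0$ satisfies (\ref{eq:local}) for small $\rho$.

Convolve $R_0$ with $\psi*\psi$, where $\psi$ is as above and has sufficiently small support. The result is smooth, satisfies (\ref{eq:local}) in $B_{\rho/2}$, and still satisfies (\ref{eq:witness}). Now average it over $G$. Since $F$ is equivariant, the left-hand side of (\ref{eq:witness}) does not change, and we obtain the required $R$. If $U$ is real and $F$ is real and even, the real part of $R$ has the same properties.

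Suppose that (\ref{eq:global}) holds near the origin. Since $\tr R$ is smooth, the measure $\tr\Phi$ has moments of all orders. The left-hand side of (\ref{eq:witness}) then equals $\int\tr[F\dd\Phi]\geqslant 0$, a contradiction.

\medskip\noindent\emph{Great circles.}
For a one-parameter subgroup $g_\theta$ of $G$, the eigenvalues of $U(g_\theta)$ have the form $\ee^{\ii\nu\theta}$. Call the numbers $\nu$ its \emph{frequencies}. We need two observations.

(A) \emph{If every great circle is traced at unit speed by a one-parameter subgroup with frequencies in $[-1,1]$, then \textup{(d2)} holds.} Indeed,
\[
T^\sharp(g_\theta\omega)=U(g_\theta)T^\sharp(\omega)U(g_\theta)^*
\]
is a trigonometric polynomial of degree at most $2$ along such a circle. For odd $T$ it is a combination of $\cos\theta$ and $\sin\theta$. Hence the function $|p|T^\sharp(p/|p|)$ is linear on every plane through the origin, and so it is linear.

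For the second observation, put $r_\omega=I-2\omega\omega^\top$ if $G=O(d)$, and $r_\omega=2\omega\omega^\top-I$ if $G=SO(d)$ with $d$ odd. In both cases $r_\omega\in G$, and the formula
\begin{equation}\label{eq:reflection}
\Pi_0^\sharp(\omega)=\tfrac12\bigl(I-U(r_\omega)\bigr)
\end{equation}
defines an even orthogonal projection $\Pi_0\in\mathcal{A}$.

(B) \emph{If $\Pi_0^\sharp$ is the restriction of a quadratic form, then the rotations $g_\theta$ of any plane have frequencies in $\{0,\pm1\}$.} Indeed, for $\omega$ in the plane we have $r_{g_\theta\omega}=g_{2\theta}r_\omega$. Hence $U(g_{2\theta})$ is a trigonometric polynomial of degree at most $2$ in $\theta$.

\subsection{Proof of Theorem~\ref{th:1}}

It remains to prove that (d) implies (b), and that (c) implies (d). Note first that every even $T\geqslant 0$ is a nonnegative combination of extreme points of $\mathcal{C}$. Under (d1), it therefore satisfies $T^\sharp=LL^*$ with $L$ linear. In particular, $T^\sharp$ is then the restriction of a quadratic form for every even $T$.

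\medskip\noindent\emph{Step 1. Statement \textup{(d)} implies \textup{(b)}.}
We use the matrix form of the Fej\'er--Riesz--Akhiezer theorem \cite{Rosenblum}. It states that if an entire matrix function of exponential type at most $2r$ is nonnegative-definite and integrable on $\mathbb{R}$, then it equals $\gamma\gamma^*$ on $\mathbb{R}$, where $\gamma$ is an entire matrix function of the same size and of exponential type at most $r$. Such a $\gamma$ is square-integrable on $\mathbb{R}$. By the Paley--Wiener theorem, it belongs to the class $\mathcal{E}$ of entire functions bounded by $C\ee^{r|\Imag t|}$. If a function in $\mathcal{E}$ vanishes at $0$, its quotient by $t$ is again in $\mathcal{E}$.

Let $R$ be as in (b). Its Fourier transform $F$ is nonnegative, equivariant, bounded and integrable. Put $f(t)=F(te)$. Then
\[
f(t)\in\mathcal{A},\qquad f(-t)=\sigma f(t),\qquad F(t\omega)=f(t)^\sharp(\omega).
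\]
The function $f$ is entire of type at most $2r$. It is integrable on $\mathbb{R}$, because $\tr F$ is radial. Since $\mathcal{A}$ is a direct sum of matrix algebras, the theorem just quoted gives $f=\gamma\gamma^*$ with an $\mathcal{A}$-valued $\gamma\in\mathcal{E}$.

The function $\tilde{\gamma}(t)=\sigma\gamma(-t)$ is another such factor. Hence the row $\Gamma=\frac12(\gamma+\tilde{\gamma},\,\gamma-\tilde{\gamma})$ satisfies $f=\Gamma\Gamma^*$ and
\begin{equation}\label{eq:parity}
\Gamma(-t)=(\sigma\Gamma(t))Z,
\end{equation}
where $Z=\diag(1,-1)$ and $\sigma$ acts on each entry.

Consider any row $\Gamma\in\mathcal{E}$ over $\mathcal{A}$ that satisfies (\ref{eq:parity}) with a diagonal matrix of signs $Z$. Put $\Gamma_0=\Gamma(0)$, and let $\Gamma_0^+$ be its Moore--Penrose inverse. The entries of $\Gamma_0^+$ lie in $\mathcal{A}$, and
\[
\sigma\Gamma_0=\Gamma_0Z,\qquad\sigma\Gamma_0^+=Z\Gamma_0^+.
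\]
The operator $Q=\Gamma_0^+\Gamma_0$ is an orthogonal projection with $\sigma Q=ZQZ$. Define
\[
a(t)=I+(\Gamma(t)-\Gamma_0)\Gamma_0^+,\qquad\Gamma_1(t)=\Gamma(t)(I-Q).
\]
Then $a(0)=I$ and $a(-t)=\sigma a(t)$. The row $\Gamma_1$ satisfies (\ref{eq:parity}) and vanishes at $0$. Since $a\Gamma_0=\Gamma Q$, we have, on $\mathbb{R}$,
\begin{equation}\label{eq:split}
\Gamma\Gamma^*=a\,\Gamma_0\Gamma_0^*\,a^*+\Gamma_1\Gamma_1^*.
\end{equation}

Apply (\ref{eq:split}) to our row, and write $\Gamma_1(t)=(a_2(t),\,t\beta(t))$. Then $\beta(-t)=\sigma\beta(t)$, so (\ref{eq:split}) applies again to $\beta$, with $Z=1$. The result is
\begin{equation}\label{eq:four}
f=a_1f(0)a_1^*+a_2a_2^*+t^2a_3Ta_3^*+t^2a_4a_4^*.
\end{equation}
Here $T=\beta(0)\beta(0)^*$ is even and nonnegative. Each $a_j$ belongs to $\mathcal{E}$, satisfies $a_j(-t)=\sigma a_j(t)$, and takes the value $0$ or $I$ at the origin.

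We now pass from the ray to the whole space. Write
\[
a_j(t)=a_j(0)+t\,a_{j1}(t^2)+t^2a_{j2}(t^2).
\]
The entire function $a_{j1}$ takes odd values in $\mathcal{A}$, and $a_{j2}$ takes even values. For an odd (resp.\ even) $S\in\mathcal{A}$, let $S[z]$ be the linear (resp.\ quadratic) form on $\mathbb{C}^d$ that equals $S^\sharp$ on the sphere. It exists by (d). With $z^2=z_1^2+\dots+z_d^2$, put
\[
A_j(z)=a_j(0)+a_{j1}(z^2)[z]+a_{j2}(z^2)[z].
\]
This function is entire, and $A_j(t\omega)=a_j(t)^\sharp(\omega)$. If $t^2=z^2$, then
\[
(\Imag t)^2=\tfrac12\bigl(|z^2|-\operatorname{Re}z^2\bigr)\leqslant|\Imag z|^2.
\]
It follows that $\|A_j(z)\|\leqslant C(1+|z|)^2\ee^{r|\Imag z|}$.

Choose a linear $L$ with $T^\sharp=LL^*$. By (\ref{eq:four}), we have $F=PP^*$ on $\mathbb{R}^d$, where
\[
P(p)=\bigl(A_1(p)F(0)^{1/2},\ A_2(p),\ A_3(p)L(p),\ p_1A_4(p),\dots,p_dA_4(p)\bigr).
\]
The function $P$ is square-integrable, because $\tr F$ is integrable. By the Paley--Wiener--Schwartz and Plancherel theorems, $P=\hat{K}$ for a square-integrable $K$ that vanishes for $|x|>r$. This proves (b).

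\medskip
In Steps 2--5 we assume (c) and deduce (d).

\medskip\noindent\emph{Step 2. Transitivity.}
Suppose that $G$ is not transitive. The group generated by $G$ and $-I$ is not transitive either, because the sphere cannot be the union of two disjoint closed orbits. Hence there is a real, even, $G$-invariant polynomial $q$ that is not constant on the sphere. At some unit vector $a$, the vectors $a$ and $\nabla q(a)$ are linearly independent.

Motzkin's polynomial $M(x,y)=x^4y^2+x^2y^4-3x^2y^2+1$ is nonnegative and is not a sum of squares \cite{Motzkin}. The polynomials
\begin{equation}\label{eq:Motzkin}
F_\varepsilon(p)=M\Bigl(\frac{|p|^2-1}{\varepsilon},\frac{q(p)-q(a)}{\varepsilon}\Bigr)I
\end{equation}
are nonnegative and equivariant, and their degrees are bounded. As $\varepsilon\to 0$, the coefficients of $F_\varepsilon(a+\varepsilon p)$ tend to those of $M(2(a,p),(\nabla q(a),p))I$, which is not a sum of squares. The cone of sums of squares is closed. Therefore $F_\varepsilon$ is not a sum of squares for small $\varepsilon$, contrary to (c).

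\medskip\noindent\emph{Step 3. Condition \textup{(d1)}.}
Each irreducible representation of $G$ occurs in $L^2(S^{d-1})=L^2(G/H)$ with finite multiplicity. Hence there is an $N\geqslant 2$ such that every $T^\sharp$ is a sum of spherical harmonics of degree at most $N$. Consequently, $|p|^jT^\sharp(p/|p|)$ is a polynomial whenever $j\geqslant N$ and $T$ has the parity of $j$.

We claim that there are polynomials
\[
h_1(s)=\prod_i(1-\alpha_is),\qquad h_2(s)=\prod_i(1-\beta_is),\qquad\alpha_i,\beta_i>0,
\]
such that $(1+s)h_1(s)^2-h_2(s)^2$ is divisible by $s^N$. Taking logarithms, we see that this means
\[
\sum_i\alpha_i^j-\sum_i\beta_i^j=\tfrac12(-1)^{j+1},\qquad 1\leqslant j<N.
\]
As the two finite families vary, the left-hand sides fill an additive subgroup of $\mathbb{R}^{N-1}$. This subgroup has an interior point, because the Jacobian with respect to $N-1$ distinct numbers $\alpha_i$ is a nonzero multiple of a Vandermonde determinant. It is therefore the whole space, and the claim follows.

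Let $\Pi\in\mathcal{A}$ be an even orthogonal projection. Then
\begin{equation}\label{eq:test}
F(t\omega)=(1+t^2)h_1(t^2)^2\,\Pi^\sharp(\omega)+h_2(t^2)^2\bigl(I-\Pi^\sharp(\omega)\bigr)
\end{equation}
defines a nonnegative equivariant polynomial. Suppose that $F=PP^*$, and let $L$ be the linear part of $P$. Fix $\omega$ and $v\in V$, and consider the vector polynomial $y(t)=P(t\omega)^*v$ of the real variable $t$. Its derivative at $0$ is $L(\omega)^*v$.

As in the classical examples of polynomials that are not sums of squares, real zeros force factors. All zeros of $h_1(t^2)$ and $h_2(t^2)$ are real. If the square of one of these polynomials divides $|y(t)|^2$, then, removing one zero at a time, we see that the polynomial itself divides $y(t)$.

If $\Pi^\sharp(\omega)v=0$, then $|y(t)|^2=h_2(t^2)^2|v|^2$. Hence $y(t)=h_2(t^2)y_0$ with a constant $y_0$, and $L(\omega)^*v=0$.

If $\Pi^\sharp(\omega)v=v$, then $|y(t)|^2=(1+t^2)h_1(t^2)^2|v|^2$. Hence $y(t)=h_1(t^2)(y_0+ty_1)$ with $|y_1|=|v|$, and $|L(\omega)^*v|=|v|$.

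Thus $L(\omega)^*$ vanishes on the kernel of $\Pi^\sharp(\omega)$ and is isometric on its range. In other words, $\Pi^\sharp=LL^*$. This proves (d1).

\medskip\noindent\emph{Step 4. Condition \textup{(d2)} when $-I\in G$.}
The projections $E_\pm=\frac12(I\pm U(-I))$ commute with $U(G)$. The odd elements of $\mathcal{A}$ form the space $E_-\mathcal{A}E_+\oplus E_+\mathcal{A}E_-$. By the singular value decomposition, this space is spanned by the partial isometries $B\in E_-\mathcal{A}E_+$ and their adjoints.

Fix such a $B$. Then $B^2=0$. The operators $B$ and $B^*$ generate a copy of the algebra of $2\times 2$ matrices, in which $B$ is the lower matrix unit. Put
\[
\gamma(t)=(I-tB^*)(I+w(t)B)(I-tB^*).
\]
On the range of $B^*B+BB^*$, this operator is represented by
\[
\begin{pmatrix}1-tw&-2t+t^2w\\ w&1-tw\end{pmatrix},
\]
and on the orthogonal complement it is the identity. It would be unitary for $w(t)=2t/(1+t^2)$. Take instead for $w$ the Taylor polynomial of degree $N$ of this function. Then $\gamma$ and $\gamma^{-1}$ are polynomials, and
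\[
\gamma(-t)=\sigma\gamma(t),\qquad\gamma(t)\gamma(t)^*=I+O(t^N).
\]
Consequently, $F(t\omega)=(\gamma(t)\gamma(t)^*)^\sharp(\omega)$ is a nonnegative equivariant polynomial.

Write $F=PP^*$. The polynomial $Y(t)=(\gamma(t)^{-1})^\sharp(\omega)P(t\omega)$ satisfies $YY^*=I$ on $\mathbb{R}$. It is bounded, hence constant and equal to $P(0)$. It follows that $P(t\omega)P(0)^*=\gamma(t)^\sharp(\omega)$. Comparing the terms of first order in $t$, we find that $(B-B^*)^\sharp$ is linear in $\omega$. Multiplication by $E_-$ on the left shows that $B^\sharp$ is linear, and (d2) follows.

\medskip\noindent\emph{Step 5. Condition \textup{(d2)} when $-I\notin G$.}
Here we deduce (d2) from (d1). The identity component $G_0$ is transitive on the sphere. By the theorem of Montgomery, Samelson and Borel (see \cite[Chapter~7]{Besse}), it is conjugate to one of the groups
\begin{gather*}
SO(d),\quad U(n),\quad SU(n),\quad Sp(n),\quad Sp(n)U(1),\quad Sp(n)Sp(1),\\
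G_2,\quad\mathrm{Spin}(7),\quad\mathrm{Spin}(9)
\end{gather*}
in their standard transitive actions. All of them contain $-I$, except for $SO(d)$ with $d$ odd, $SU(n)$ with $n\geqslant 3$ odd, and $G_2$.

In the first case $G=SO(d)$, and (d2) follows from (B) and (A).

Let $G_0=SU(n)$, acting in $\mathbb{C}^n$. The elements of $G$ normalise $G_0$, so they are complex-linear or antilinear. Put $X_z=\ii(zz^*-(z^*z)I/n)$. Then $gX_zg^{-1}=\pm X_{gz}$ for $g\in G$, and the function $\mathrm{d}U(X_z)^2$ is even and equivariant. By (d1),
\[
\mathrm{d}U(X_z)^2=(z^*z)\,q(z,z^*)
\]
for a quadratic form $q$. Extend $\mathrm{d}U$ by complex linearity, and treat $z$ and $z^*$ as independent variables in this polynomial identity. Substituting the first basis column for $z$ and the second basis row for $z^*$, we obtain $\mathrm{d}U(E_{12})^2=0$, where $E_{12}$ is the matrix unit.

Hence the subgroup $SU(2)$ acting on the first two coordinates has only components of dimension $1$ and $2$ in $V$. The subgroup $\diag(\ee^{\ii\theta},\ee^{-\ii\theta},1,\dots,1)$ thus has frequencies of modulus at most $1$ in $V$, and at most $2$ in $\End V$. The spherical harmonics of bidegree $(k,l)$ form an irreducible $SU(n)$-module. It contains $z_1^k\bar{z}_2^l$, whose frequency has modulus $k+l$. So only harmonics of degree at most $2$ occur in the functions $T^\sharp$, and (d2) follows.

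Finally, let $G_0=G_2$. Its normaliser in $O(7)$ is $G_2\times\{\pm I\}$, so $G=G_2$. We use three standard facts, see \cite{Harvey}. The group is transitive on orthonormal pairs of vectors. The stationary subgroup of a unit vector $\omega$ is $SU(3)$, acting on $\omega^\perp=\mathbb{C}^3$. Writing $\mathbb{R}^7=\Imag\mathbb{H}\oplus\mathbb{H}$, the unit quaternions $k$ form a subgroup $SU(2)\subset G_2$ acting by $(x,y)\mapsto(kx\bar{k},y\bar{k})$.

Let $\Pi^\sharp(\omega)$ be the orthogonal projection onto the vectors fixed by the centre of the stationary subgroup of $\omega$. It is even, so $\Pi^\sharp=LL^*$ with $L$ linear. For a unit vector $\omega\in\Imag\mathbb{H}$, the quaternion $\exp(2\pi\omega/3)$ fixes $\omega$, and all its eigenvalues on $\omega^\perp$ are primitive cube roots of unity. An element of $SU(3)$ with this property is scalar, and generates the centre.

Let $W\subset V$ be an irreducible $SU(2)$-submodule of spin $j$. On $W$, the quaternion $\exp(\theta\omega/2)$ acts as $\exp(\ii\theta J_\omega)$, where $J_\omega$ is linear in $\omega$ and has the eigenvalues $m=-j,\dots,j$. The restriction of $\Pi^\sharp(\omega)$ to $W$ projects onto the eigenvectors with $2m\in3\mathbb{Z}$. It equals $L_W(\omega)L_W(\omega)^*$, where $L_W$ is $L$ followed by the projection onto $W$. We show that $j\leqslant 1$.

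Each spin occurs in $\End W$ at most once. Hence an $SU(2)$-equivariant quadratic form with values in $\End W$ is a combination of $|\omega|^2I$ and $J_\omega^2$. The indicator of the condition $2m\in3\mathbb{Z}$ must therefore agree with a quadratic polynomial in $m$. For $j\geqslant 2$ this is impossible, since a nonconstant quadratic polynomial takes the values $0$ and $1$ at no more than four points.

For $j=3/2$, every column of $L_W(\omega)$ is orthogonal to the eigenvector of $J_\omega$ with $m=1/2$. The linear maps $\mathbb{R}^3\to W$ that have this property for all $\omega$ form a submodule of $\mathbb{C}^3\otimes W$. The latter is the sum of the modules of spins $J=1/2$, $3/2$ and $5/2$. Take the vector of weight $1/2$ in the module of spin $J$, and evaluate it at the pole. Its component with $m=1/2$ is the Clebsch--Gordan coefficient $\langle 1,0;\frac32,\frac12\,|\,J,\frac12\rangle$. The squares of these coefficients are $1/3$, $1/15$ and $3/5$. None vanishes, so the submodule is zero and $L_W=0$ on $\Imag\mathbb{H}$. This is a contradiction, because $m=3/2$ satisfies $2m\in3\mathbb{Z}$.

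Thus the subgroup $\exp(\theta\omega/2)$ has frequencies in $[-1,1]$. It traces a great circle of $\Imag\mathbb{H}$ at unit speed, and its conjugates trace all great circles. Now (d2) follows from (A), and Theorem~\ref{th:1} is proved.

\subsection{Proof of Theorem~\ref{th:2}}

If $G$ is not transitive, then for small $\varepsilon$ the polynomial (\ref{eq:Motzkin}) is real, even, and not a sum of squares. It yields a real local correlation tensor satisfying (\ref{eq:witness}), so the extension property fails.

Let $G=O(d)$, or $G=SO(d)$ with $d$ odd, and suppose that the extension property holds. The polynomial (\ref{eq:test}) built from the projection (\ref{eq:reflection}) is real and even. For the same reason as above, it must be a sum of squares. Step~3 shows that $\Pi_0^\sharp$ is a quadratic form. By (B), plane rotations have frequencies in $\{0,\pm1\}$.

Hence the highest weights of the $SO(d)$-components of the complexified space $V$ have all their coordinates in $\{0,\pm1\}$. These are precisely the components of the exterior algebra $\wedge(\mathbb{C}^d)$. For $G=O(d)$, we note in addition that $V$ embeds in the representation induced from its restriction to $SO(d)$. Inducing the exterior algebra gives its sum with its twist by the determinant, and the Hodge operator identifies the two summands. In both cases, $V$ embeds in a multiple of $\wedge(\mathbb{C}^d)$. The exterior powers are absolutely irreducible under our groups, so $V$ is a direct sum of them.

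Conversely, let the complexified $V$ be a subrepresentation of $W=\wedge(\mathbb{C}^d)\otimes\mathbb{C}^n$. Plane rotations have frequencies $0$ and $\pm1$ in $W$. By (A), condition (d2) holds for both $V$ and $W$.

Let $\Theta(\omega)$ be the sum of the exterior multiplication by $\omega$ and its adjoint. It is an odd equivariant function with values in $\End W$, and $\Theta(\omega)\Theta(\omega)^*=I$. Take $T\in\mathcal{C}$, extend it by zero to $W$, and put
\[
L(\omega)=(T^{1/2})^\sharp(\omega)\Theta(\omega).
\]
This function is odd and equivariant, so it is linear by (d2) for $W$. Its values map $W$ into $V$, and $LL^*=T^\sharp$. Thus (d1) holds, and Theorem~\ref{th:1} gives the extension property.

\subsection{Proof of Theorem~\ref{th:3}}

In each case of failure we have constructed a smooth local correlation tensor satisfying (\ref{eq:witness}), which is real in the case of Theorem~\ref{th:2}. We saw that it has the form (\ref{eq:global}) in no neighbourhood of the origin. A dilation carries it to any ball.

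For $V=\mathsf{S}^2(\mathbb{R}^3)$ and $G=O(3)$, the projection (\ref{eq:reflection}) is
\[
\Pi_0^\sharp(\omega)\tau=\omega\otimes\tau\omega+\tau\omega\otimes\omega-2(\omega^\top\tau\omega)\,\omega\otimes\omega.
\]
Up to normalisation, $\Pi_0$ is the extreme point denoted by $D^1$ in the treatment of the stress field in \cite{MOS}. The quadratic form of $\Pi_0^\sharp(\omega)$ is $2|\omega\times\tau\omega|^2$.

For a field in the whole space, define a measure on $\mathbb{R}^3\setminus\{0\}$ by $\mathrm{d}\mu=\tr[\Pi_0^\sharp(p/|p|)\dd\Phi]$. Then
\[
\int\mathrm{d}\mu\leqslant\mathsf{E}|\tau|^2,\qquad
\int|p|^4\dd\mu=2\mathsf{E}|b|^2,\qquad
\int|p|^6\dd\mu=2\mathsf{E}|\nabla b|^2,
\]
and (\ref{eq:stress}) follows from H\"older's inequality.

In (\ref{eq:test}), take $\Pi=\Pi_0$, $h_1(s)=1-s/2$ and $h_2(s)=1$. We obtain the real, even polynomial
\[
F(p)=I+\Bigl(\frac14|p|^6-\frac34|p|^4\Bigr)\Pi_0^\sharp(p/|p|).
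\]
Plane rotations have the frequency $2$ in $V$. By (B) and the argument of Step~3, $F$ is not a sum of squares. For the corresponding Gaussian field in a ball, inequality (\ref{eq:witness}) reads
\[
3\mathsf{E}|b|^2>2\mathsf{E}|\tau|^2+\mathsf{E}|\nabla b|^2.
\]
By the inequality of arithmetic and geometric means, the right-hand side is at least $3\bigl[\frac12\mathsf{E}|\tau|^2(\mathsf{E}|\nabla b|^2)^2\bigr]^{1/3}$. Hence (\ref{eq:stress}) is violated. Both sides of (\ref{eq:stress}) scale in the same way under dilations, so the ball is arbitrary.

\section{Concluding remarks}\label{sec:4}

For scalar fields, $\mathcal{C}$ consists of one point, there are no nonzero odd elements, and (d1) is the identity $1=\omega_1^2+\dots+\omega_d^2$. We recover Rudin's formula (\ref{eq:Rudin}).

For vector fields and $G=O(d)$, the extreme points of $\mathcal{C}$ correspond to the longitudinal and transverse projections. Theorem~\ref{th:2} shows that Yaglom's expansion
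\[
R(\xi)=\int_0^\infty\int_{S^{d-1}}\ee^{\ii\lambda(\omega,\xi)}
\bigl[\omega\omega^\top\dd\omega\dd\Phi_1(\lambda)+(I-\omega\omega^\top)\dd\omega\dd\Phi_2(\lambda)\bigr]
\]
holds as soon as the field is homogeneous and isotropic in a ball. The theorem also covers the joint field of pressure, velocity and vorticity, and helical turbulence in $\mathbb{R}^3$. The extension property fails for stress, strain, conductivity, piezoelectric and stiffness tensors. For these fields, a correlation model that is admissible in a specimen need not be admissible in the whole space.

Statement (c) has a deterministic meaning. A nonnegative quadratic energy with constant coefficients has a nonnegative polynomial symbol. The symbol is a sum of squares exactly when the energy can be written with a pointwise nonnegative quadratic density. For isotropic energies of vector fields this is possible in every order of derivatives. For symmetric tensor fields, the last polynomial $F$ above is a counterexample of degree six.

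Theorem~\ref{th:1} covers all groups, but we have listed the admissible representations only for the groups of Theorem~\ref{th:2}. For other groups the list can be different. For example, the five-dimensional representation of $SO(4)$ in self-dual Weyl tensors remains irreducible under the stationary subgroup $SO(3)$. Then $\mathcal{A}=\mathbb{C}I$, and the extension property holds although the field is not a differential form. We do not know whether the dichotomy of Theorem~\ref{th:2} persists for geodesic balls in hyperbolic space.

\end{document}
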